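# Nonseparable integrable Hamiltonians in two dimensions depend on finitely many parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quantum and classical Hamiltonians with a scalar potential, in the plane or on any fixed real-analytic surface, that have an integral of motion of arbitrary order $N$. We prove that separation of variables is the only source of arbitrary functions in such potentials. For each $N$, the nonseparable potentials lie locally in finitely many families with finitely many parameters, and the smooth ones are real-analytic on a dense open set. The same holds for all superintegrable potentials, separable or not. The proof shows that an arbitrary function imposes a reflection symmetry on the integral. In the quantum case it is completed by comparing formal eigenfunctions at two energies.

## 1. Introduction

A Hamiltonian with two degrees of freedom is integrable if it has, besides the energy, one integral of motion polynomial in the momenta. It is superintegrable if it has two. Integrals of order two are equivalent to separation of variables, and the corresponding potentials contain two arbitrary functions of one variable.

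Integrals of higher order are much less well understood. The TTW family [1] and the family of Post, Vinet and Zhedanov [2] exhibit integrals of arbitrarily high order, and [2] ends by calling for a systematic search for further models. For scalar potentials, such searches have been carried out at low order or under additional hypotheses, for instance homogeneity or separability [3–7]. The nonseparable examples include the Toda, Calogero and Hénon–Heiles systems [3], purely quantum systems [8] and superintegrable ones [9]. Each of them contains only finitely many constants. It is natural to ask whether this reflects the low orders examined or a general law.

The closest general results known to us are those of Post and Winternitz [10]. They derived the determining equations in the plane for every $N$, together with a linear compatibility condition on the potential. That condition has solutions with arbitrary functions, so it leaves the question open. Counting equations does not settle it either, since the overdetermined system has the separable potentials among its solutions. In neighbouring problems, higher order integrals do coexist with functional freedom. This happens if the integral is required at one energy only [11], or if the metric is allowed to vary [12]. For superintegrable metrics, analyticity was conjectured, and proved in a special case, by Matveev [13].

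We answer the question for all $N$, in quantum and in classical mechanics: a potential that can contain an arbitrary function is separable. At each order, the classification of nonseparable integrable potentials is therefore a problem about finitely many systems of ordinary differential equations. No ansatz is made for the potential or the integral.

Several ingredients come from earlier work. Lemma 3 is the separability computation of Levi-Civita [14]. The interaction of two waves as an obstruction to integrability appears in Kozlov and Treshchev [15]. The fixed-energy calculus belongs to the Novikov–Veselov theory [16], and Lemma 5 is the infinitesimal form of a double Moutard transformation [17, 18].

The paper is organized as follows. Section 2 states the results. Section 3 studies the characteristics of the determining equations and settles the classical case. Section 4 treats the quantum case. Section 5 passes from algebra to smooth potentials and deals with superintegrability. One commutation relation is verified in the appendix.

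## 2. The Hamiltonians and their integrals

Fix a real-analytic metric $\sigma(dx^2+dy^2)$, $\sigma>0$, on a connected open set. The Euclidean plane is $\sigma=1$. With $\Delta=\partial_x^2+\partial_y^2$ and $V$ smooth and real, consider
$$H=-\sigma^{-1}\Delta+V\qquad\text{or}\qquad H=\sigma^{-1}(p_x^2+p_y^2)+V. \tag{2.1}$$
An *integral* $Y$ is a differential operator commuting with $H$, or a polynomial in $p$ that Poisson commutes with $H$. Its coefficients are smooth and can be taken real. Write $Y=Y_0+\dots+Y_N$, with $Y_j$ homogeneous of degree $N-j$ in $p$. In the quantum case $p$ stands for $(\partial_x,\partial_y)$, placed to the right of the coefficients.

Let $H_0=\mp|p|^2/\sigma$ be the leading term of $H$, and let $\mathcal G=\{H_0,\cdot\}$ be the Killing operator. The determining equations are
$$\mathcal GY_j=\nabla V\cdot\partial_pY_{j-2}+q_j,\qquad 0\le j\le N+1. \tag{2.2}$$
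Classically $q_j=0$. In the quantum case $q_j$ consists of terms linear in the $Y_i$ with $i<j$, and of products of derivatives of $V$ with coefficients of the $Y_i$ with $i\le j-3$.

The leading term $F=Y_0$ is a Killing tensor, hence analytic. We call $Y$ *nontrivial* if
$$\rho F:=p_x\partial_{p_y}F-p_y\partial_{p_x}F\ne0 .$$
If $\rho F=0$, then $F$ is a constant multiple of a power of $H_0$. So any integral that is not a polynomial in $H$ becomes nontrivial after such a polynomial is subtracted.

We call $H$ *separable* if, in some isothermal coordinates,
$$\sigma_{xy}=0,\qquad (\sigma V)_{xy}=0. \tag{2.3}$$

A *finite family* is the set of local smooth solutions of a system of the following kind. For some $m$, all derivatives of order $m+1$ of the unknown functions are prescribed as rational functions of the derivatives of order at most $m$. The latter are subject to finitely many polynomial equations, and to one inequation that excludes the zeros of the denominators. All coefficients are analytic, and in the plane they will be constants. Along each line, such a system is a system of ordinary differential equations. Its solutions are therefore real-analytic and determined by their $m$-jet at one point.

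**Theorem 1.** *Fix $\sigma$ and $N$. In both the quantum and the classical case, there are finitely many finite families of solutions $(V,Y)$ of (2.2) with the following property. If a smooth potential $V$ on a connected open set has a nontrivial integral $Y$ of order $N$, then near each point of a dense open subset, either $H$ is separable or $(V,Y)$ belongs to one of these families.*

In particular, an integrable potential that is nowhere separable is real-analytic on a dense open set.

We call $H$ *superintegrable* if it has integrals $Y,\hat Y$ such that the monomials $H^aY^b\hat Y^c$ are linearly independent. Any other ordering or symmetrization of the monomials would serve equally well.

**Theorem 2.** *Fix $\sigma$ and $N$. There are finitely many finite families such that, for every superintegrable $H$ with integrals of order at most $N$, the triple $(V,Y,\hat Y)$ belongs to one of them near each point of a dense open set.*

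Both theorems follow from an algebraic statement. Differential fields have two commuting derivations $\partial_x,\partial_y$. Let $k_0$ be the differential field generated by $\sigma$ over $\mathbb R$.

**Theorem 3.** *Let $K$ be a differential field in which $-1$ is not a square. Suppose that $K$ is generated over $k_0$ by an element $V$ and the coefficients of finitely many integrals of $H$, one of them nontrivial. If $K$ has infinite transcendence degree over $k_0$, then:*

(i) *$H$ is separable over a differential extension of $K$;*

(ii) *the integrals of order at most $m$ with coefficients in $K$ form a space of dimension $O(m^2)$ over the constants of $K$.*

Sections 3 and 4 prove Theorem 3. We replace the nontrivial integral by $Y^4$ in the classical case. In the quantum case we replace it by $(Y^\dagger Y)^2$, where $\dagger$ is the formal adjoint for $\sigma\,dx\,dy$. It remains nontrivial, so we may assume that $N\ge4$ and, in the quantum case, that $Y^\dagger=Y$.

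## 3. Characteristic covectors

### 3.1 Linearization

Let $\mathcal D=K[\partial_x,\partial_y]$, a Noetherian domain. We use the following standard facts about finitely generated $\mathcal D$-modules [19].

- The characteristic variety is the support of the graded module of any good filtration. For a cyclic module, it is the common zero set of the principal symbols of the operators that annihilate the generator.
- A module has finite dimension over $K$ if and only if it has no nonzero characteristic covector.
- The characteristic variety and the multiplicities of its components do not increase on passing to a submodule or a quotient.

If $\xi\in K^2\setminus 0$ is characteristic, restricting the graded module to the line through $\xi$ gives a nonzero graded homomorphism $\pi$ to $K[\lambda^{\pm1}]$, under which the derivations become the components of $\lambda\xi$. We call $\pi$ a *symbol map* at $\xi$.

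The principal symbol of $\mathcal G$ at a covector $\eta$ is multiplication by $\gamma\,p\cdot\eta$, where $\gamma=\mp2/\sigma$. It is injective for every $\eta\ne0$. This has two consequences.

**(A)** In any $\mathcal D$-module, the coefficients of a solution of $\mathcal GG=0$ generate a finite-dimensional submodule.

**(B)** On forms of degree $m$, the operator $\mathcal G$ is an $(m+2)\times(m+1)$ matrix. Hence $\mathcal C\mathcal G=0$ for some nonzero row $\mathcal C$ of operators with coefficients in $k_0$. The principal symbol of any nonzero row with this property kills the multiples of $p\cdot\eta$. It is therefore a nonzero multiple of evaluation at $p=\eta^\perp$.

Apply (A) to Kähler differentials and use (2.2) inductively. The coefficients of any integral then have finite transcendence degree over the differential field generated by $\sigma$ and $V$. Also, those of $Y_0$ and $Y_1$ generate a differential field $k_1$ of finite transcendence degree over $k_0$.

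Let $\delta:K\to\Omega$ be the universal $k_1$-derivation. Then $\Omega$ is a finitely generated $\mathcal D$-module, and $\delta$ commutes with $\partial_x,\partial_y$. By hypothesis $\Omega$ is infinite-dimensional, while $M=\mathcal D\,\delta V$ has finite codimension. So $M$ has a nonzero characteristic covector. Since $-1$ is not a square in $K$, either both isotropic directions are characteristic for $M$ or neither is.

We now enlarge the fields. Let $k\supset k_1$ be differentially closed [20], so that every consistent system of algebraic differential equations and inequations over $k$ has a solution in $k$. Replace $K$ by the fraction field of $K\otimes_{k_1}k$ modulo a minimal prime. This only extends scalars in $\Omega$, which becomes $\Omega_{K/k}$. Characteristic varieties and linear independence over constants are unchanged. We can now use coordinates in $k$, and $\delta$ kills them.

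Applying $\mathcal C$ to (2.2) with $j=2$ gives
$$\mathcal C(\nabla V\cdot\partial_pF)\in k. \tag{3.1}$$
In the plane this is the linear compatibility condition of [10]. As an operator on $V$, its principal symbol is a nonzero multiple of $(\rho F)(\eta^\perp)$. Thus $\delta V$ is killed by a nonzero operator with coefficients in $k$, and all characteristic directions of $M$ are defined over $k$.

### 3.2 Isotropic covectors

Put $z=x+iy$, $\partial=(\partial_x-i\partial_y)/2$ and $\bar\partial=(\partial_x+i\partial_y)/2$. Let $\zeta,\bar\zeta$ be the momenta conjugate to $z,\bar z$. From here on a bar is only a label.

**Lemma 1.** *The isotropic covectors $dz$ and $d\bar z$ are not characteristic for $M$.*

**Proof:** Otherwise both are. We use the second variation of (2.2).

Let $I$ be the kernel of the multiplication map $K\otimes_kK\to K$. Then $I/I^3$ is a $\mathcal D$-module containing $I^2/I^3=\mathrm{Sym}^2\Omega$. The map $f\mapsto\tilde f=1\otimes f-f\otimes1$ is $k$-linear, kills $k$, commutes with the derivations, and satisfies
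$$\widetilde{fg}=f\tilde g+g\tilde f+\delta f\,\delta g .$$
Call an element torsion if a nonzero operator kills it. The torsion elements form a submodule.

By (3.1), $\tilde V$ is torsion. Equations (2.2) with $j=2,3$ are affine over $k$ in $V,Y_2,Y_3$. By (A), applied modulo torsion, the coefficients of $\tilde Y_2$ and $\tilde Y_3$ are torsion too.

For $j=4$, the only term that is not affine over $k$ is $\nabla V\cdot\partial_pY_2$. Hence $\mathcal G\tilde Y_4\equiv\nabla\delta V\cdot\partial_p\delta Y_2$ modulo torsion. Apply the row from (B) and multiply on the left by a suitable operator. We obtain a nonzero row $\mathcal C$ with $\mathcal C\mathcal G=0$ and
$$\mathcal C(\nabla\delta V\cdot\partial_p\delta Y_2)=0\quad\text{in }\mathrm{Sym}^2\Omega. \tag{3.2}$$

Filter the module generated by $\delta V$ and the coefficients of $\delta Y_2$ by the order of the derivatives. Take symbol maps $\pi$ and $\bar\pi$ at $dz$ and $d\bar z$, with variables $\lambda$ and $\mu$. Equation (2.2) with $j=2$ gives
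$$2\gamma\bar\zeta\,\pi(\delta Y_2)=\pi(\delta V)F_\zeta,\qquad 2\gamma\zeta\,\bar\pi(\delta Y_2)=\bar\pi(\delta V)F_{\bar\zeta}.$$
In particular $\pi(\delta V)$ and $\bar\pi(\delta V)$ are nonzero.

Apply the map $\omega\omega'\mapsto\pi(\omega)\bar\pi(\omega')+\bar\pi(\omega)\pi(\omega')$ to the top graded part of (3.2). Under this map $\partial$ becomes $\lambda$ and $\bar\partial$ becomes $\mu$. By (B),
$$\lambda\,\partial_\zeta(F_{\bar\zeta}/\zeta)+\mu\,\partial_{\bar\zeta}(F_\zeta/\bar\zeta)=0\quad\text{at }(\zeta,\bar\zeta)=(\lambda,-\mu).$$
There the left side equals $(\zeta F_\zeta-\bar\zeta F_{\bar\zeta})/(\zeta\bar\zeta)$. Thus $\rho F=0$, a contradiction. $\square$

### 3.3 Reflection symmetry of the integrals

Fix a characteristic covector $\xi\ne0$ of $M$. It is not isotropic, so there are orthogonal coordinates in $k$, again called $x,y$, with $\xi$ proportional to $dx$.

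**Lemma 2.** *In the classical case, every integral with coefficients in $K$ is even in $p_x$. In the quantum case, the leading term of every such integral is even in $p_x$.*

**Proof:** Denote the integral by $Y$ and its leading term by $F$. Consider the module generated by $\delta V$ and the coefficients of $\delta Y$, and take a symbol map $\pi$ at $dx$.

In the classical case, give all generators weight $0$. Linearizing $\{H,Y\}=0$ gives
$$(\partial_{p_x}H_0)\,\pi(\delta Y)=\pi(\delta V)\,\partial_{p_x}Y .$$
Hence $\pi(\delta V)\ne0$. Since $\partial_{p_x}H_0$ is a multiple of $p_x$, the coefficient of $p_x$ in $Y$ vanishes. If the coefficient of $p_x^{2j-1}$ vanishes in $Y$, it vanishes in $\delta Y$. The identity then shows that the coefficient of $p_x^{2j+1}$ vanishes in $Y$.

In the quantum case, give $\delta V$ weight $0$ and $\delta Y_j$ weight $j-2$. Linearizing $[H,Y]=0$ gives
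$$\big(H_0(p+\lambda\,dx)-H_0(p)\big)\pi(\delta Y)=\pi(\delta V)\big(F(p+\lambda\,dx)-F(p)\big).$$
Again $\pi(\delta V)\ne0$. Setting $p_x=-\lambda/2$ proves the claim. $\square$

**Lemma 3.** *Suppose that a classical Hamiltonian $H=Ap_x^2+Bp_y^2+V$, with $A,B\in k^\times$, has a nontrivial integral even in $p_x$. Then $x$ and $y$ can be reparametrized separately, within $k$, so that $A=B$ and (2.3) holds. The even integrals of order at most $m$ form a space of dimension $O(m^2)$ over the constants.*

**Proof:** For an even integral, the parts of $\{H,Y\}$ coming from $(x,p_x)$ and from $(y,p_y)$ have opposite parities in $p_x$, so both vanish. Substitute
$$p_x^2=S:=W-Gp_y^2,\qquad G=B/A,\quad W=(H-V)/A,$$
and regard $Y$ as a polynomial in $p_y$ and $H$. The two conditions become $Y_x=0$ and $\{S,Y\}=0$. Here the bracket is taken in $(y,p_y)$, with $H$ as a parameter. Differentiating in $x$ gives $\{S_x,Y\}=0$. A nontrivial $Y$ depends on $(y,p_y)$, so
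$$0=\{S,S_x\}=2p_y^3(GG_{xy}-G_xG_y)-2p_y(GW_{xy}-G_xW_y).$$
Thus $G$ is a function of $x$ times a function of $y$, and a reparametrization makes $G=1$. Then $W_{xy}=0$ identically in $H$, which is (2.3).

For any even integral, the equation $\{S,Y\}=0$ now shows that the top coefficient in $p_y$ is a polynomial in $H$ with constant coefficients. The dimension is thus bounded by the number of monomials $p_y^aH^b$ with $a+2b\le m$. $\square$

Lemmas 2 and 3 prove Theorem 3 in the classical case.

In the quantum case, apply Lemma 3 to $H_0$ and the leading terms of the integrals. This proves (ii). It also gives isothermal coordinates in $k$ in which $dx$ is characteristic and $\sigma_{xy}=0$. We use these coordinates from now on. With $U=\sigma V$, it remains to prove that $U_{xy}=0$.

## 4. Separation of variables in the quantum case

### 4.1 The equations at fixed energy

For a rational number $E$, put
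$$L=\partial\bar\partial-u,\qquad u=(U-E\sigma)/4,$$
so that $H-E=-4\sigma^{-1}L$. Let $T$ denote transposition with respect to $dx\,dy$. Since $Y^\dagger=Y$ commutes with $H$,
$$LY=Y^TL. \tag{4.1}$$

Call an operator *reduced* if it contains no mixed derivatives in $\partial,\bar\partial$. There is a unique expansion $Y=\sum R_jH^j$ with each $R_j$ reduced. Set $Y_E=\sum E^jR_j$, so that $Y\equiv Y_E$ modulo $\mathcal DL$. Because $Y$ is nontrivial, $Y_E$ has positive order $n$ for all but finitely many $E$. We consider only such energies.

We have $LY_E=Y'L$ for an operator $Y'$ with the same principal symbol $w\zeta^n+\bar w\bar\zeta^n$ as $Y_E$. The terms of order $n+1$ in $[L,Y_E]$ give $\bar\partial w=\partial\bar w=0$. Applying $\delta$ shows that $v=\delta u$ and $Z=\delta Y_E$ satisfy
$$L\circ Z+Y'\circ v-v\circ Y_E\equiv0 \tag{4.2}$$
modulo operators with right factor $L$. We regard (4.2) as a linear system for $v$ and the coefficients of a reduced operator $Z$ of order at most $n$.

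**Lemma 4.** *The coefficient $w$ is a nonzero constant, and $\bar w=(-1)^nw$. There is an operator $\Lambda\in\mathcal D$, whose principal symbol has a simple zero at $dx$, that annihilates $v$ for every solution of (4.2) in any $\mathcal D$-module.*

**Proof:** Let $\mathcal N$ be the module presented by (4.2). Give $v$ weight $0$, and give the coefficients of order $j$ in $Z$ weight $n-2-j$. Write $\eta,\bar\eta$ for the symbols of $\partial,\bar\partial$ acting on these generators. In the graded module, modulo $\zeta\bar\zeta$,
$$(\zeta+\eta)(\bar\zeta+\bar\eta)Z+v\big[w((\zeta+\eta)^n-\zeta^n)+\bar w((\bar\zeta+\bar\eta)^n-\bar\zeta^n)\big]\equiv0 .$$
Set $\bar\zeta=0$ or $\zeta=0$. Where $\eta\bar\eta\neq0$, this expresses all coefficients of $Z$ through $v$. Setting $\bar\zeta=0$ and $\zeta=-\eta$ gives
$$\big(\bar w\bar\eta^n-w(-\eta)^n\big)v=0 .$$

The module $M$ is a quotient of $\mathcal Dv\subset\mathcal N$, so the direction $dx$, that is $\eta=\bar\eta$, is characteristic for $\mathcal N$. Hence $\bar w=(-1)^nw\ne0$, and both derivations kill $w$.

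The zero of $\bar\eta^n-\eta^n$ is simple. So $\mathcal N$, and then $\mathcal Dv$, has multiplicity one along $dx$. For a cyclic module, this multiplicity is the least order of vanishing of the symbol of an annihilating operator. This gives $\Lambda$. $\square$

### 4.2 Formal eigenfunctions

In the ring $K((\partial^{-1}))[\bar\partial]$, divide $Y=Y_++GL$ with $Y_+\in K((\partial^{-1}))$. Since $\bar\partial\equiv\partial^{-1}u$ modulo $L$,
$$Y_+=w(\partial^n+a_1\partial^{n-1}+a_2\partial^{n-2}+a_3\partial^{n-3}+\cdots).$$
By (4.1), $LY_+=(Y^T-LG)L$. The commutator $[\partial^{-1}L,Y_+]$ thus has right factor $L$ and contains no $\bar\partial$, so it is zero. It follows that $Y^T=\partial Y_+\partial^{-1}+LG$.

Transposing and comparing remainders gives $Y_+=\partial^{-1}Y_+^T\partial$. In other words, $\partial Y_+$ is skew-symmetric. Therefore
$$n\text{ is even},\qquad a_1=0,\qquad a_3=\tfrac12(n-3)\,\partial a_2. \tag{4.3}$$

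Let $\tilde K\supset K$ be differentially closed and let $\kappa$ be a formal parameter. The equation $Y_+\psi=w\kappa^n\psi$ can be solved recursively in the form
$$\psi=\exp\big(\kappa z+s_1\kappa^{-1}+s_2\kappa^{-2}+\cdots\big),\qquad s_j\in\tilde K .$$
The solution is unique up to a factor killed by $\partial$. Since $\partial^{-1}L$ commutes with $Y_+$, this factor can be chosen so that $L\psi=0$. Then $Y\psi=Y_E\psi=w\kappa^n\psi$.

The coefficients of $\kappa^{n-2}$ and $\kappa^{n-3}$ in the eigenvalue equation are
$$n\,\partial s_1+a_2=0,\qquad n\,\partial s_2+\tbinom n2\partial^2s_1+a_3=0 .$$
With (4.3), they give $\partial s_1\in K$ and $\partial(s_2+\partial s_1)=0$. The equation $L\psi=0$ gives
$$\bar\partial s_1=u,\qquad\bar\partial(s_2+\partial s_1)=0,\qquad\bar\partial(s_3+\partial s_2)=-u\,\partial s_1. \tag{4.4}$$
In particular $s_2+\partial s_1$ is constant.

Interchanging $z$ and $\bar z$ yields a second solution $\chi=\exp(\kappa\bar z+\sum\bar s_j\kappa^{-j})$. It has the same eigenvalue, because $\bar w=w$. Put $\lambda=2\kappa$ and define
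$$J=\kappa^{-2}\big(\partial\psi\,\bar\partial\chi-\bar\partial\psi\,\partial\chi\big)\in\mathcal W:=e^{\lambda x}\tilde K((\lambda^{-1})).$$

**Lemma 5.** *The system (4.2) has a solution in $\mathcal W$ with $v=J$. Consequently $\Lambda J=0$.*

The proof is in the appendix.

Since $\bar\partial s_1=u=\partial\bar s_1$, there is $\tau\in\tilde K$ with $\partial\tau=s_1$ and $\bar\partial\tau=\bar s_1$. Set $b=\tau_{xy}=i(\partial s_1-\bar\partial\bar s_1)$, which lies in $K$. From $\Delta\tau=U-E\sigma$ and $\sigma_{xy}=0$,
$$\Delta b=U_{xy}. \tag{4.5}$$
It is therefore enough to prove that $b=0$.

Expanding the logarithm of $J$ gives
$$J=\exp\big(\lambda x+2\tau_x\lambda^{-1}+\mathrm{const}\cdot\lambda^{-2}+C\lambda^{-3}+\cdots\big), \tag{4.6}$$
where $C=8(s_3+\partial s_2+\bar s_3+\bar\partial\bar s_2)$. By (4.4) and its barred version,
$$\Delta C=-32\big[\partial(u\,\partial^2\tau)+\bar\partial(u\,\bar\partial^2\tau)\big]=-2\partial_x(\tau_{xx}^2-\tau_{yy}^2)+4\partial_y(b\,\Delta\tau). \tag{4.7}$$

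### 4.3 An energy independent variation

Although $J$ was constructed at one energy, it satisfies the full linearized equations.

**Lemma 6.** *Every operator in $\mathcal D$ that annihilates $\delta U$ annihilates $J$. There is a $k$-linear derivation $\delta_J:K\to\mathcal W$, commuting with $\partial_x,\partial_y$, such that $\delta_JU=J$.*

**Proof:** Let $\deg$ denote the degree in $\lambda$. Let $\mathcal E\subset\mathcal D$ be the set of operators whose principal symbol is nonzero at $dx$. An operator raises degrees in $\mathcal W$ by at most its order. An element of $\mathcal E$ raises them by exactly its order and acts bijectively.

Suppose that $A\,\delta U=0$ and $AJ\ne0$. Choose such an $A$ for which the nonnegative integer $\operatorname{ord}A-\deg AJ$ is least. Since $dx$ is characteristic, the symbols of $A$ and $\Lambda$ are both divisible by $\eta_y$, the symbol of $\partial_y$. Choose operators $A_1,\Lambda_1$ whose symbols are the quotients. Then $\Lambda_1\in\mathcal E$, because the zero of $\Lambda$ is simple.

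The operator $A'=\Lambda_1A-A_1\Lambda$ annihilates $\delta U$ and has order less than $\operatorname{ord}\Lambda_1+\operatorname{ord}A$. Moreover $A'J=\Lambda_1AJ$ has degree $\operatorname{ord}\Lambda_1+\deg AJ$. This contradicts minimality. Hence there is a $\mathcal D$-linear map $\phi:M\to\mathcal W$ with $\phi(\delta U)=J$.

In a module for which $dx$ is not characteristic, each element is killed by some member of $\mathcal E$. Applied to $\mathcal D/\mathcal DB$ with $B\in\mathcal E$, this says that $\mathcal E$ is a left Ore set. Applied to $\Omega/M$, it gives $\mathcal E^{-1}M=\mathcal E^{-1}\Omega$. Since $\mathcal E$ acts bijectively on $\mathcal W$, the map $\phi$ extends to $\Omega$. Take $\delta_J=\phi\circ\delta$. $\square$

### 4.4 Comparison of two energies

The module $\mathcal W$ is free of rank one over $\tilde K((\partial_x^{-1}))$, with generator $J$. Hence $J_y=cJ$ for a unique operator $c=\sum c_j\partial_x^{-j}$. By (4.6),
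$$\partial_x^{-1}J=\big(\lambda^{-1}-2\tau_{xx}\lambda^{-3}+O(\lambda^{-4})\big)J,\qquad J_y=\big(2b\lambda^{-1}+C_y\lambda^{-3}+O(\lambda^{-4})\big)J .$$
So $c$ has negative order, and
$$c_1=2b,\qquad c_2=0,\qquad c_3=C_y+4\tau_{xx}b. \tag{4.8}$$

The operator $c$ does not depend on $E$. To see this, let $J'$ and $c'$ belong to another energy $E'$. Divide $\Lambda=\Gamma(\partial_y-c)+R$, with $R$ free of $\partial_y$. From $\Lambda J=0$ we get $R=0$. The principal symbol of $\Gamma$ is that of $\Lambda$ divided by $\eta_y$, so $\Gamma$ is injective on $\mathcal W$. Lemma 6 at the energy $E'$ gives
$$0=\Lambda J'=\Gamma(c'-c)J',$$
and hence $c'=c$.

In particular $b$ is the same at both energies. Using $\tau_{xxy}=b_x$ and $\tau_{xyy}=b_y$, equations (4.7) and (4.8) give
$$\tfrac14\Delta c_3=-\partial_x(\tau_{xx}b_x)+\partial_y(\tau_{yy}b_y)+\partial_y^2(b\,\Delta\tau)+\Delta(\tau_{xx}b).$$
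Let $f$ and $g$ be the changes in $\tau_{xx}$ and $\tau_{yy}$ between $E$ and $E'$. Then $f_y=g_x=0$ and $f+g=(E-E')\sigma$. Subtracting the two expressions for $\Delta c_3$, we find
$$\begin{aligned}0&=-\partial_x(fb_x)+\partial_y(gb_y)+\partial_y^2\big((f+g)b\big)+\Delta(fb)\\&=2(f+g)b_{yy}+3g_yb_y+f_xb_x+(f_{xx}+g_{yy})b .\end{aligned}$$
Thus $b$ satisfies a linear equation whose coefficients involve only the metric:
$$2\sigma b_{yy}+3\sigma_yb_y+\sigma_xb_x+(\Delta\sigma)b=0. \tag{4.9}$$

### 4.5 The separability condition

Suppose that $b\ne0$. By (4.5) and (4.6),
$$\Delta\,\delta_Jb=J_{xy}=\big(2b+2b_x\lambda^{-1}+O(\lambda^{-2})\big)J .$$
Solving the first two orders gives
$$\delta_Jb=2\lambda^{-2}\big(b-b_x\lambda^{-1}+O(\lambda^{-2})\big)J. \tag{4.10}$$
The coefficients of (4.9) lie in $k$, so $\delta_Jb$ also satisfies (4.9). The term of degree $-1$ in that equation is $2\sigma_xb$. Hence $\sigma_x=0$.

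Equation (4.9) now reads $e_y=0$, where $e=2\sigma b_y+\sigma_yb$. From (4.10) and $J_y=(2b\lambda^{-1}+O(\lambda^{-3}))J$,
$$\delta_Je=2\lambda^{-2}\big(e+(4\sigma b^2-e_x)\lambda^{-1}+O(\lambda^{-2})\big)J. \tag{4.11}$$
The term of degree $-3$ in $\partial_y\delta_Je=0$ gives
$$0=4\,\partial_y(\sigma b^2)+2be=6be .$$
So $e=0$, and therefore $\delta_Je=0$. Then (4.11) gives $\sigma b^2=0$, a contradiction.

Hence $b=0$, and $U_{xy}=0$ by (4.5). This completes the proof of Theorem 3. $\square$

## 5. Finite families and superintegrability

**Proof of Theorem 1.** Let $\mathcal R$ be the ring of differential polynomials over $k_0$ in $V$ and the coefficients of $Y$. By the Ritt–Raudenbush theorem [20], its radical differential ideals satisfy the ascending chain condition.

Let $\mathcal P$ be the set of prime differential ideals $\mathfrak p$ that contain the equations (2.2), do not contain all coefficients of $\rho F$, and satisfy
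$$f^2+g^2\in\mathfrak p\ \Longrightarrow\ f,g\in\mathfrak p .$$
The last condition says that $-1$ is not a square in the fraction field $K_{\mathfrak p}$ of $\mathcal R/\mathfrak p$.

*Step 1: one ideal.* For each $\mathfrak p\in\mathcal P$ we find $h_{\mathfrak p}\notin\mathfrak p$ that controls the smooth solutions of $\mathfrak p$ with $h_{\mathfrak p}\neq0$. We discard throughout the poles of the finitely many elements of $k_0$ involved.

Suppose first that $K_{\mathfrak p}$ has finite transcendence degree over $k_0$. For large $m$, the derivatives of order $m$ are algebraic over those of lower order. Differentiating their minimal equations expresses the derivatives of order $m+1$ rationally through those of order at most $m$. Let $h_{\mathfrak p}$ be a common denominator. Together with (2.2) and $h_{\mathfrak p}\ne0$, these expressions define a finite family that contains all the solutions in question.

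Suppose next that the transcendence degree is infinite. Consider the linear system for a classical integral of the form $Q_0+Q_2$, with $Q_0$ quadratic in $p$ and $Q_2$ a function. By (A), it is equivalent over $K_{\mathfrak p}$ to a completely integrable first-order linear system of some finite rank $r$. By Theorem 3(i), it has a solution independent of $1$ and $H$ in an extension, so $r\ge3$.

The equivalence and the integrability conditions amount to finitely many identities in $K_{\mathfrak p}$. Let $h_{\mathfrak p}$ be their common denominator. For a smooth solution of $\mathfrak p$ with $h_{\mathfrak p}\ne0$, the Frobenius theorem gives $r$ independent local integrals. One of them is a nontrivial quadratic integral. By the classical separation theorem [4], condition (2.3) holds near each point where its leading term is not proportional to $H_0$. Such points are dense.

*Step 2: finitely many ideals suffice.* We claim that finitely many of the sets
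$$\mathcal U_{\mathfrak p}=\{\mathfrak q\in\mathcal P:\ \mathfrak q\supset\mathfrak p,\ h_{\mathfrak p}\notin\mathfrak q\}$$
cover $\mathcal P$. If not, take a radical differential ideal $\mathfrak a$ that is maximal among those for which the members of $\mathcal P$ containing it cannot be so covered. By maximality, $\mathfrak a$ is prime and is the intersection of these members. Hence $\mathfrak a\in\mathcal P$.

Each member containing $\mathfrak a$ either lies in $\mathcal U_{\mathfrak a}$ or contains $h_{\mathfrak a}$. Those of the second kind are finitely covered, again by maximality. This is a contradiction.

*Step 3: smooth solutions.* Let $(V,Y)$ be a smooth solution with $Y$ nontrivial, and let $O$ be a nonempty open subset of its domain. For each nonempty open $O'\subset O$, the elements of $\mathcal R$ that vanish on $O'$ form a radical differential ideal. Choose $O'$ so that this ideal $\mathfrak q$ is maximal.

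If $fg\in\mathfrak q$ and $f\notin\mathfrak q$, then $g$ vanishes on a smaller open set, so $g\in\mathfrak q$. Thus $\mathfrak q$ is prime. The solution is real, and $\rho F$ is analytic and nonzero, so $\mathfrak q\in\mathcal P$.

Now $\mathfrak q$ lies in one of the finitely many sets $\mathcal U_{\mathfrak p}$. Step 1 therefore applies on a nonempty open subset of $O$. As $O$ was arbitrary, the theorem follows. $\square$

**Proof of Theorem 2.** Repeat the argument with the coefficients of both $Y$ and $\hat Y$ as unknowns. There are finitely many choices for their orders. We may take $Y$ nontrivial: subtracting a polynomial in $H$ preserves independence and adds only finitely many constants. Only the case of infinite transcendence degree in Step 1 changes.

The number of monomials $H^aY^b\hat Y^c$ of order at most $m$ grows at least like $m^3$. By Theorem 3(ii), they satisfy a linear relation whose coefficients are constants of $K_{\mathfrak p}$, one of them equal to $1$. Let $h_{\mathfrak p}$ be a common denominator.

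On a smooth solution of $\mathfrak p$ with $h_{\mathfrak p}\ne0$, these coefficients are locally constant. So a nontrivial combination of the monomials vanishes on an open set. This combination is an integral on the whole connected domain. If it were nonzero, its leading term would be a nonzero analytic tensor vanishing on an open set, which is impossible. The relation thus holds everywhere, contrary to superintegrability. Only the ideals of finite transcendence degree remain, and they give finite families. $\square$

## 6. Conclusion

We have shown that, on a fixed analytic surface and at any fixed order, an integrable potential is locally separable or belongs to one of finitely many finite-parameter families. For superintegrable potentials the second alternative always holds. The separable potentials show that the first alternative is needed, and the examples of [11, 12] show that the metric must be fixed and the integral must exist at more than one energy.

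The proof gives no explicit bound on the number of parameters, and it does not describe the complement of the dense open set. Both questions deserve study.

Our results concern scalar potentials. They cover the reflection-free subfamily of [2]. They also apply to each parity sector of a Hamiltonian $-\Delta+V+WR$ that commutes with the reflection $R$. The general Hamiltonians of [2] mix the two sectors and amount to matrix potentials. It would be interesting to find the corresponding theorem for them, for magnetic fields, and in higher dimensions.

## Appendix. Direct proof of the linearized commutation relation

**Proof of Lemma 5.** For functions $f,g$, define
$$\Theta(f,g)=(f\,\partial g-g\,\partial f)\,dz-(f\,\bar\partial g-g\,\bar\partial f)\,d\bar z .$$
Then $d\Theta(f,g)=2(fLg-gLf)\,d\bar z\wedge dz$. By (4.1), the differential of $\Theta(f,Yg)-\Theta(Yf,g)$ is $2\,d\bar z\wedge dz$ times
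$$(f\,Y^TLg-Yf\cdot Lg)+(g\,Y^TLf-Yg\cdot Lf).$$
By integration by parts, the two brackets come from differentials of one-forms that are bilinear in $(f,Lg)$ and in $(g,Lf)$.

Subtracting these one-forms leaves a bidifferential one-form that is closed for all $f,g$. By the algebraic Poincaré lemma [21], it equals $d\beta(f,g)$ for a bidifferential expression $\beta$ with coefficients in $K$. Hence
$$\Theta(f,Yg)=\Theta(Yf,g)+d\beta(f,g)\qquad\text{whenever }Lf=Lg=0. \tag{A.1}$$

Let $\Psi$ be a generic solution of $L\Psi=0$, so that its unmixed derivatives are independent symbols. For $f=\psi,\chi$, adjoin a primitive $\omega(f,\Psi)$ of the closed form $\Theta(f,\Psi)$. By (A.1),
$$\omega(f,Y\Psi):=w\kappa^n\omega(f,\Psi)+\beta(f,\Psi)$$
is a primitive of $\Theta(f,Y\Psi)$.

For $\Phi=\Psi$ and for $\Phi=Y\Psi$, direct differentiation gives
$$L\big(\psi\,\omega(\chi,\Phi)\big)=\kappa^2J\Phi+\bar\partial(\psi\chi)\,\partial\Phi-\partial(\psi\chi)\,\bar\partial\Phi .$$
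Interchanging $\psi$ and $\chi$ changes the sign of the first term only. Therefore
$$\mathcal M\Phi:=\frac{\psi\,\omega(\chi,\Phi)-\chi\,\omega(\psi,\Phi)}{2\kappa^2}\qquad\text{satisfies}\qquad L(\mathcal M\Phi)=J\Phi .$$

Both $\psi$ and $\chi$ are eigenfunctions of $Y_E$ with eigenvalue $w\kappa^n$. The undifferentiated primitives thus cancel in
$$Z\Psi:=\mathcal M(Y\Psi)-Y_E(\mathcal M\Psi).$$
This defines a reduced differential operator $Z$ with coefficients in $\psi\chi\,\tilde K((\kappa^{-1}))=\mathcal W$. Using $LY_E=Y'L$, we obtain
$$L(Z\Psi)=J\,Y_E\Psi-Y'(J\Psi),$$
which is (4.2) with $v=J$.

Finally, suppose that $Z$ had order $m>n$. The terms of order $m+1$ in (4.2) would say that its coefficient of $\partial^m$ is killed by $\bar\partial$, and its coefficient of $\bar\partial^m$ by $\partial$. Both derivations are injective on $\mathcal W$, so these coefficients would vanish. Hence $Z$ has order at most $n$, and Lemma 4 gives $\Lambda J=0$. $\square$
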